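\documentclass{scrartcl}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\operatorname{I}}
\newcommand{\image}{\operatorname{im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\osc}{\vec{o}}
\newcommand{\scp}[2]{\langle #1, #2\rangle_M}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\title{Exponential Convergence of the Legendre Pseudospectral Method for
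Optimal Control via Summation by Parts Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Legendre pseudospectral method collocates the dynamics of an optimal
control problem at all Lobatto nodes. The resulting state equations are
overdetermined, and a convergence theory for general nonlinear systems has
been missing since the method was introduced in 1995. This article provides
one. For analytic problems with terminal constraints, a second-order
sufficient condition and controllability of the linearized dynamics imply
that the unmodified method has local minimizers whose states, controls, and
costates converge exponentially. No relaxation, regularization, or closure
condition is needed. Without controllability, the costates need not converge.
The proof uses the projection of a summation by parts (SBP) time integration
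scheme to split the collocation equations into a stable integral equation and
a constraint on one grid oscillation. That the control can act on this
oscillation is shown by analytic continuation in the polynomial degree.
\end{abstract}

\section{Introduction}

A polynomial of degree $N$ has $N+1$ coefficients, so it cannot in general
satisfy an initial condition together with a differential equation at $N+1$
points. Yet this is what the Legendre pseudospectral method of Elnagar, Kazemi,
and Razzaghi \cite{elnagar1995} and Fahroo and Ross \cite{fahroo2001} requires
of the state of a control system at the Legendre-Gauss-Lobatto (LGL) nodes. The
method is nevertheless widely used, and has served to design attitude maneuvers
of the International Space Station, cf.\ \cite{kang2010}. This raises the
question of when the discrete problems have solutions, and when these solutions
and their multipliers converge.

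For general nonlinear systems, Gong, Ross, Kang, and Fahroo \cite{gong2008}
relax the collocation equations to inequalities to ensure feasibility and add
closure conditions for the multipliers. They obtain consistency results, in
which the convergence of a sequence of discrete solutions is a hypothesis; see
also \cite{gong2006,ruths2011}. Kang \cite{kang2010} proved existence and
convergence results, including a rate for the optimal cost. These hold for
systems in feedback linearizable normal form, after regularizing constraints
have been added to the discrete problem. On the negative side, Garg et al.\
\cite{garg2010} found an oscillatory nullspace in the discrete costate equations
and reported costates that do not converge. Convergence theorems for general
systems were subsequently obtained for Gauss and Radau collocation
\cite{hager2016,hager2018,hager2019}, where the state equations are not
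overdetermined. Recent work on Lobatto nodes changes the method to remove the
rank deficiency \cite{abadia2025,zou2025}. To our knowledge, the question has
remained open for the original method.

Summation by parts (SBP) methods in time face the same counting problem when
the initial condition is imposed strongly. Ranocha and Nordstr\"om
\cite{ranocha2021} resolve it by projecting the right-hand side orthogonally
onto the image of the derivative operator, where that operator can be inverted.
Here, their construction is used as a tool of analysis. The LGL method is their
scheme together with the requirement that the projection removes nothing. The
state cannot meet this requirement, but the control may be able to. We prove
that it can, at a cost growing at most polynomially in $N$, whenever the
linearized system is analytic and controllable. Exponential convergence of the
original method follows. In contrast to \cite{hager2016}, terminal constraints
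are allowed, and neither a small Jacobian of the dynamics nor joint convexity of
the Hamiltonian is assumed.

Section~\ref{sec:known} recalls the SBP projection and the LGL method.
Section~\ref{sec:new} states and proves the convergence theorem and extends it
to two classes of problems with finite smoothness. The role of the hypotheses is
examined on explicit examples in Section~\ref{sec:examples}, and
Section~\ref{sec:summary} discusses the results. The discrete controllability
estimate is proved in Appendix~\ref{sec:proof}.

\section{Known Results for Lobatto Collocation}
\label{sec:known}

Throughout, $N \ge 3$, and $c, C$ are positive constants that do not depend on
$N$ and may change from line to line.

\subsection{The SBP Operator and its Projection}

Let $P_k$ be the Legendre polynomials. The LGL nodes
$-1 = \tau_0 < \dots < \tau_N = 1$ are the zeros of
$(1-t^2)P_N' = N(P_{N-1} - tP_N)$, with weights
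$\omega_j = 2/\bigl(N(N+1)P_N(\tau_j)^2\bigr)$. Grid functions are identified
with their interpolants in $\PP_N$, the polynomials of degree at most $N$, and
$D$ is differentiation on $\PP_N$. Scalar operators act componentwise on
vector-valued functions. A function on $[-1,1]$ appearing in a discrete
expression is evaluated at the nodes, and products are taken node by node.

Set $\scp{\vec v}{\vec w} = \sum_j \omega_j \vec v_j^T \vec w_j$ and
$\norm{\vec v}_\infty = \max_j |\vec v_j|$. Adjoints are denoted by a star. The
following facts are classical \cite[Chapters~2 and~5]{canuto2006}. The quadrature
is exact on $\PP_{2N-1}$ and converges for all continuous functions. The $P_k$,
$k \le N$, are orthogonal on the grid, with
\begin{equation}
\label{eq:norms}
  \norm{P_k}_M^2 = \frac{2}{2k+1} \quad (k < N),
  \qquad \norm{P_N}_M^2 = \frac{2}{N}.
\end{equation}
All grid functions satisfy
\begin{equation}
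\label{eq:inverse}
  \norm{\vec v}_{L^2} \le \norm{\vec v}_M \le \sqrt3 \norm{\vec v}_{L^2},
  \qquad \norm{\vec v}_\infty \le N \norm{\vec v}_M,
  \qquad \norm{D \vec v}_M \le C N^2 \norm{\vec v}_M,
\end{equation}
and the SBP property
\begin{equation}
\label{eq:SBP}
  \scp{\vec v}{D \vec w} + \scp{D \vec v}{\vec w}
  = \vec v_N^T \vec w_N - \vec v_0^T \vec w_0 .
\end{equation}

The kernel of $D$ consists of the constants, and $\image D = \PP_{N-1}$. Hence,
$D$ maps $V_0 = \{\vec v : \vec v_0 = 0\}$ bijectively onto $\image D$. The next
definition is taken from \cite{ranocha2021}, which builds on \cite{ranocha2020}.

\begin{definition}
The \emph{grid oscillation} $\osc = \sqrt{N/2}\, P_N$ is a unit vector spanning
$\ker D^* = (\image D)^\perp$. The orthogonal projection onto $\image D$ is
$F = \I - \osc\osc^*$. The inverse of $D\colon V_0 \to \image D$ is $J$, and
$K = JF$.
\end{definition}

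For $\R^d$-valued $\vec w$, the expressions
$\osc^* \vec w = \sum_j \omega_j \osc_j \vec w_j$ and
$\vec 1^* \vec w = \sum_j \omega_j \vec w_j$ are vectors in $\R^d$. Since
$K \vec w = \int_{-1}^t F \vec w$ and $F \vec 1 = \vec 1$,
\begin{equation}
\label{eq:K}
  DK = F, \qquad (K \vec w)_0 = 0, \qquad (K \vec w)_N = \vec 1^* \vec w,
  \qquad \norm{K \vec w}_\infty \le \sqrt2 \norm{\vec w}_M .
\end{equation}
In particular,
\begin{equation}
\label{eq:split}
  D \vec x = \vec f, \quad \vec x_0 = x_0
  \qquad\Longleftrightarrow\qquad
  \vec x = \vec 1 x_0 + K \vec f, \quad \osc^* \vec f = 0 .
\end{equation}

\begin{remark}
The equation $\vec x = \vec 1 x_0 + K \vec f$ alone is the SBP scheme of
\cite{ranocha2021}, which is the Lobatto~IIIA method on these nodes. It also
coincides with the integral form studied in \cite{abadia2025}. The subject of
this article is the effect of the additional equation $\osc^* \vec f = 0$.
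\end{remark}

\subsection{The Legendre Pseudospectral Method}

For states $x(t) \in \R^d$ and controls $u(t) \in \R^q$, consider
\begin{equation}
\label{eq:OCP}
\begin{gathered}
  \text{minimize}\quad \Phi(x(1)) + \int_{-1}^1 L(t,x,u) \dif t \\
  \text{subject to}\quad x' = f(t,x,u), \quad x(-1) = x_0, \quad \psi(x(1)) = 0,
\end{gathered}
\end{equation}
where $\psi$ has $r$ components, $0 \le r \le d$. Let $H = L + \lambda^T f$. An
\emph{extremal} is a tuple $(\hat x, \hat u, \hat\lambda, \hat\eta)$ with
$\hat x, \hat\lambda \in C^1$, $\hat u \in C^0$, and $\hat\eta \in \R^r$ that
satisfies the constraints and
\begin{equation}
\label{eq:PMP}
  \hat\lambda' = -\nabla_x H, \qquad \nabla_u H = 0, \qquad
  \hat\lambda(1) = \nabla(\Phi + \hat\eta^T \psi)(\hat x(1)).
\end{equation}
We fix an extremal and always assume that $f, L, \Phi, \psi$ are $C^3$ near it
and that $\Psi = \psi'(\hat x(1))$ has rank $r$. Along the extremal, write
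$A(t) = \partial_x f$ and $B(t) = \partial_u f$.

The LGL method \cite{elnagar1995,fahroo2001} is the nonlinear program
\begin{equation}
\label{eq:LGL}
\begin{gathered}
  \text{minimize}\quad
  \Phi(\vec x_N) + \sum_{j=0}^N \omega_j L(\tau_j, \vec x_j, \vec u_j) \\
  \text{subject to}\quad D \vec x = f(t, \vec x, \vec u), \quad
  \vec x_0 = x_0, \quad \psi(\vec x_N) = 0 .
\end{gathered}
\end{equation}
The value $\vec x_0$ is treated as a constant. The Lagrangian is
\begin{equation*}
  \cL(\vec x, \vec u, \vec\lambda, \eta)
  = (\Phi + \eta^T \psi)(\vec x_N)
  + \sum_{j=0}^N \omega_j H(\tau_j, \vec x_j, \vec u_j, \vec\lambda_j)
  - \scp{\vec\lambda}{D \vec x}.
\end{equation*}
Thus, $\vec\lambda_j$ is the multiplier of the $j$th collocation equation
divided by $\omega_j$, which is the costate estimate of \cite{fahroo2001}.

\section{The New Convergence Theory}
\label{sec:new}

The two equations on the right of \eqref{eq:split} will be treated separately.
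The first one inherits the stability of the continuous problem. The second one
consists of $d$ scalar conditions that have to be absorbed by the control. Only
the following standard properties of the continuous problem are needed.

\begin{definition}
The extremal is \emph{coercive} if there is $\alpha > 0$ such that
$H_{uu} \ge \alpha \I$ on $[-1,1]$ and
\begin{equation*}
  Q(y,v) := y(1)^T \nabla^2(\Phi + \hat\eta^T\psi)\, y(1)
  + \int_{-1}^1 \bigl( y^T H_{xx} y + 2 y^T H_{xu} v + v^T H_{uu} v \bigr) \dif t
  \ge \alpha \norm{v}_{L^2}^2
\end{equation*}
whenever $v \in L^2$, $y' = Ay + Bv$, $y(-1) = 0$, and $\Psi y(1) = 0$.
The pair $(A,B)$ is \emph{controllable} if $p = 0$ is the only solution of
$p' = -A^T p$ with $B^T p = 0$ on $[-1,1]$.
\end{definition}

\begin{theorem}
\label{thm:main}
Let $f, L, \Phi, \psi$ be real analytic near a coercive extremal, and let $(A,B)$
be controllable. For all sufficiently large $N$, the LGL problem \eqref{eq:LGL}
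has a strict local minimizer $(\vec x, \vec u)$ at which the constraint gradients
are linearly independent. Together with its unique multipliers, it satisfies
\begin{equation*}
  \norm{\vec x - \hat x}_\infty + \norm{\vec u - \hat u}_\infty
  + \norm{\vec\lambda - \hat\lambda}_\infty + |\eta - \hat\eta|
  \le C e^{-cN}.
\end{equation*}
\end{theorem}

For the proof, primal variations $z = (\vec y, \vec v)$ with $\vec y_0 = 0$ and
dual variations $\mu = (\vec w, e)$ with $e \in \R^r$ are measured by
\begin{equation*}
  \norm{z}^2 = \norm{D \vec y}_M^2 + \norm{\vec v}_M^2, \qquad
  \norm{\mu}^2 = \norm{\vec w}_M^2 + |e|^2 .
\end{equation*}
The linearized constraints are
\begin{equation*}
  \cC z = (A \vec y + B \vec v - D \vec y,\ \Psi \vec y_N),
\end{equation*}
and $Q_N$ denotes $Q$ with the integral replaced by the LGL quadrature. Since
$\vec y = KD\vec y$, both $\cC$ and $Q_N$ are bounded uniformly in $N$.

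\subsection{Stability of the Projected Dynamics}

\begin{lemma}
\label{lem:compact}
Let $\vec w^N$ be grid functions with $\norm{\vec w^N}_M \le C$ and
$N \to \infty$. There are a subsequence and $w \in L^2$ such that
$\scp{g}{\vec w^N} \to \int g^T w$ for every continuous $g$, and
$K \vec w^N \to \int_{-1}^t w$ uniformly. We call $w$ the weak limit.
\end{lemma}
\begin{proof}
By \eqref{eq:inverse}, a subsequence converges weakly in $L^2$ to some $w$. The
first claim holds for polynomials $g$ by exactness of the quadrature, and for
continuous $g$ by density. The bounded sequence $F \vec w^N$ has the same weak
limit, because it differs from $\vec w^N$ by a multiple of $P_N$. Integration is
compact from $L^2$ to $C^0$, which gives the second claim.
\end{proof}

\begin{lemma}
\label{lem:S}
For large $N$, the operator $S = (\I - AK)^{-1}$ exists and $\norm{S}_M \le C$.
\end{lemma}
\begin{proof}
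Otherwise, there is a sequence with $\norm{\vec w^N}_M = 1$ and
$\norm{\vec w^N - AK\vec w^N}_M \to 0$. Along a subsequence, it has a weak limit
$w$, and $K \vec w^N \to y = \int_{-1}^t w$ uniformly. Testing with continuous
functions gives $y' = w = Ay$, so $y = 0$. Then $\norm{AK\vec w^N}_M \to 0$, a
contradiction.
\end{proof}

\begin{lemma}
\label{lem:coercive}
If the extremal is coercive, then $Q_N(z) \ge c \norm{z}^2$ for large $N$ and all
$z \in \ker \cC$.
\end{lemma}
\begin{proof}
On $\ker \cC$, we have $D \vec y = SB\vec v$, so $\norm{z} \le C \norm{\vec v}_M$.
It thus suffices to exclude a sequence $(\vec y^N, \vec v^N) \in \ker \cC$ with
$\norm{\vec v^N}_M = 1$ and $Q_N \le \alpha/2$. By Lemma~\ref{lem:compact}, we may
assume that $\vec v^N$ and $D \vec y^N$ have weak limits $v$ and $y'$, and that
$\vec y^N \to y$ uniformly. Then $y' = Ay + Bv$, $y(-1) = 0$, and $\Psi y(1) = 0$.
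All terms of $Q_N$ containing $\vec y^N$ converge to those of $Q(y,v)$. For
$R = H_{uu} - \alpha \I \ge 0$ and continuous $g$,
\begin{equation*}
  \scp{\vec v^N}{R \vec v^N} \ge 2 \scp{Rg}{\vec v^N} - \scp{g}{Rg}
  \longrightarrow \int (2 g^T R v - g^T R g).
\end{equation*}
Letting $g \to v$ in $L^2$ yields
$\liminf Q_N \ge \alpha + Q(y,v) - \alpha \norm{v}_{L^2}^2 \ge \alpha$, a
contradiction.
\end{proof}

\subsection{Controllability of the Grid Oscillation}

Let $\beta_N = \min_{\norm{\mu} = 1} \norm{\cC^* \mu}$. If $\beta_N > 0$, then
$1/\beta_N$ is the least norm of a right inverse of $\cC$. The splitting
\eqref{eq:split} reduces the estimation of $\beta_N$ to a problem of the fixed
dimension $2d$. Define
\begin{equation*}
  \sigma_N = \min \bigl\{ \norm{B^T S^* (\vec 1 a + \osc \nu)}_M :
  a, \nu \in \R^d,\ |a|^2 + |\nu|^2 = 1 \bigr\},
  \qquad S^* = (\I - K^* A^T)^{-1}.
\end{equation*}
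Both $\beta_N$ and $\sigma_N$ are bounded above.

\begin{lemma}
\label{lem:reduce}
For large $N$, $\beta_N \ge c\, \sigma_N$.
\end{lemma}
\begin{proof}
Assume $\sigma_N > 0$. Given $\mu = (\vec g, e)$, choose $b \in \R^d$ with
$\Psi b = e$ and $|b| \le C|e|$. The adjoint of
$\vec v \mapsto (\vec 1^* SB \vec v, \osc^* SB \vec v)$ is the map in the
definition of $\sigma_N$. Hence, there is $\vec v$ with
$\norm{\vec v}_M \le C \norm{\mu}/\sigma_N$ such that
$\vec w = S(B \vec v - \vec g)$ satisfies $\vec 1^* \vec w = b$ and
$\osc^* \vec w = 0$. For $\vec y = K \vec w$, \eqref{eq:K} gives $\vec y_N = b$ and
$D \vec y = \vec w = A \vec y + B \vec v - \vec g$. Thus,
$\cC(\vec y, \vec v) = \mu$ and $\norm{(\vec y, \vec v)} \le C\norm{\mu}/\sigma_N$.
\end{proof}

\begin{lemma}
\label{lem:adjoint}
For $g \in \PP_{N-2}$, we have $K^* g = \int_t^1 g$. Moreover,
\begin{equation}
\label{eq:Kstar}
  K^* P_k = \frac{P_{k-1} - P_{k+1}}{2k+1} \quad (1 \le k \le N-2), \qquad
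  K^* P_{N-1} = \frac{P_{N-2}}{2N-1}, \qquad K^* P_N = \frac{P_{N-1}}{N},
\end{equation}
and, on the grid,
\begin{equation}
\label{eq:mult}
  t P_k = \frac{(k+1) P_{k+1} + k P_{k-1}}{2k+1} \quad (1 \le k \le N-1),
  \qquad t P_N = P_{N-1}.
\end{equation}
\end{lemma}
\begin{proof}
The polynomial $h = \int_t^1 g$ lies in $\image D$ and vanishes at $1$. By
\eqref{eq:SBP} and \eqref{eq:K},
$\scp{g}{K \vec w} = -\scp{Dh}{K \vec w} = \scp{h}{F \vec w} = \scp{h}{\vec w}$.
This proves the first claim and the first formula in \eqref{eq:Kstar}. The other
two follow from \eqref{eq:norms} together with $K P_0 = P_0 + P_1$, $K P_N = 0$, and
$K P_k = (P_{k+1} - P_{k-1})/(2k+1)$ for $1 \le k < N$. Finally, \eqref{eq:mult}
consists of the Legendre recurrence and the definition of the nodes.
\end{proof}

The contribution of $a$ to $\sigma_N$ is close to its continuous counterpart. Let
$p_a$ solve $p' = -A^T p$, $p(1) = a$, so that $p_a = a + \int_t^1 A^T p_a$.
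Lemmas~\ref{lem:S} and~\ref{lem:adjoint} give
\begin{equation}
\label{eq:smooth}
  \norm{S^* \vec 1 a - p_a}_M
  \le C \Bigl\| K^* A^T p_a - \int_t^1 A^T p_a \Bigr\|_M
  \le C \min_{g \in \PP_{N-2}} \max_{[-1,1]} |A^T p_a - g| .
\end{equation}
The contribution of $\nu$ has no such counterpart and can be small.

\begin{example}
\label{ex:double}
For the double integrator $y_1' = y_2$, $y_2' = v$, Lemma~\ref{lem:adjoint} yields
\begin{equation*}
  B^T S^* \osc \nu = \nu_2 \osc + \nu_1 K^* \osc
  = \Bigl( \nu_2 + \frac{\nu_1}{N}\, t \Bigr) \osc .
\end{equation*}
This vanishes only for $\nu = 0$, but $\sigma_N \le 1/N$.
\end{example}

A uniform lower bound is therefore impossible. The central result of this article
is that the loss is at most polynomial.

\begin{theorem}
\label{thm:control}
If $A, B$ are real analytic on $[-1,1]$ and $(A,B)$ is controllable, there is an
integer $\kappa \ge 0$ such that $\sigma_N \ge c N^{-\kappa}$ for all large $N$.
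\end{theorem}

The proof is deferred to Appendix~\ref{sec:proof}. It rests on the following
observation. In the reversed basis $P_N, P_{N-1}, \dots$, the coefficients in
\eqref{eq:Kstar} and \eqref{eq:mult} are rational functions of $N$. At $N = -1$,
they describe exact integration, up to sign, and exact multiplication by $t$ in the
basis $P_0, P_1, \dots$. Hence, the oscillatory discrete problems and the
continuous problem belong to one analytic family.

\subsection{Convergence}

The remaining step combines a saddle point estimate in the manner of
\cite{brezzi1974} with a contraction argument, as in \cite{hager2016}. The
consistency error is
\begin{equation*}
  \varepsilon_N = \norm{D \hat x - \hat x'}_M + \norm{D \hat\lambda - \hat\lambda'}_M .
\end{equation*}

\begin{theorem}
\label{thm:abstract}
Let the extremal be coercive, $\beta_N > 0$ for large $N$, and
$N \beta_N^{-4} \varepsilon_N \to 0$. For large $N$, \eqref{eq:LGL} has a strict
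local minimizer with linearly independent constraint gradients such that
\begin{equation}
\label{eq:errors}
  \norm{(\vec x - \hat x, \vec u - \hat u)} \le C \beta_N^{-1} \varepsilon_N,
  \qquad
  \norm{(\vec\lambda - \hat\lambda, \eta - \hat\eta)} \le C \beta_N^{-2} \varepsilon_N .
\end{equation}
There is no other stationary point of $\cL$ within distance $c \beta_N^2 / N$ of the
nodal values of the extremal.
\end{theorem}
\begin{proof}
Regard $\cL$ as a function of the deviation $\xi = (z, \mu)$ from the nodal values
of the extremal. By \eqref{eq:SBP} and \eqref{eq:PMP}, its derivative at $0$ in the
direction $(\vec y, \vec v, \vec w, e)$ is
\begin{equation*}
  \scp{D \hat\lambda - \hat\lambda'}{\vec y} + \scp{\vec w}{\hat x' - D \hat x}.
\end{equation*}
Thus, $\norm{\nabla \cL(0)} \le C \varepsilon_N$. Identifying $Q_N$ with its
symmetric operator, the Hessian at $0$ is
\begin{equation*}
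  \cA = \begin{pmatrix} Q_N & \cC^* \\ \cC & 0 \end{pmatrix}.
\end{equation*}
The nodal values of $\xi$ are bounded by $CN\norm{\xi}$, and the data are $C^3$.
Therefore,
\begin{equation}
\label{eq:lipschitz}
  \norm{\nabla^2 \cL(\xi) - \cA} \le C N \norm{\xi}
  \qquad \text{for } \norm{\xi} \le c/N .
\end{equation}

Suppose that $\cA(z,\mu) = g$, and split $z = z_0 + z_1$ with $z_0 \in \ker \cC$ and
$z_1 \perp \ker \cC$. The second row gives $\norm{z_1} \le \norm{g}/\beta_N$. Testing
the first row with $z_0$ and using Lemma~\ref{lem:coercive} gives
$\norm{z_0} \le C(\norm{g} + \norm{z_1})$. The first row also gives
$\beta_N \norm{\mu} \le \norm{g} + C \norm{z}$. Hence, $\cA$ is invertible, with
\begin{equation}
\label{eq:saddle}
  \norm{z} \le C \beta_N^{-1} \norm{g}, \qquad
  \norm{\mu} \le C \beta_N^{-2} \norm{g}.
\end{equation}

By \eqref{eq:lipschitz} and \eqref{eq:saddle}, the map
$\xi \mapsto \xi - \cA^{-1} \nabla \cL(\xi)$ has Lipschitz constant at most $1/2$ on
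the ball of radius $c \beta_N^2/N$ around $0$, if $c$ is small. It moves $0$ by at
most $C \beta_N^{-2} \varepsilon_N = o(\beta_N^2/N)$. Thus, it has exactly one fixed
point $\xi$ in the ball, and $\norm{\xi} \le C \beta_N^{-2} \varepsilon_N$. As
$\nabla \cL(\xi) = 0$,
\begin{equation*}
  \norm{\cA \xi} \le C \varepsilon_N + C N \norm{\xi}^2 \le C \varepsilon_N ,
\end{equation*}
and \eqref{eq:errors} follows from \eqref{eq:saddle}.

By \eqref{eq:lipschitz}, the blocks $Q_\xi, \cC_\xi$ of $\nabla^2 \cL(\xi)$ differ
from $Q_N, \cC$ by $o(\beta_N^2)$. Hence, $\cC_\xi$ is surjective. For
$z \in \ker \cC_\xi$, the splitting above satisfies
$\norm{z_1} \le \norm{\cC z}/\beta_N = o(1) \norm{z}$, so Lemma~\ref{lem:coercive}
yields $Q_\xi(z) \ge c \norm{z}^2$. This is the second-order sufficient condition
for a strict local minimum of \eqref{eq:LGL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
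Since $H_{uu} > 0$ and $\hat u$ is continuous, $\nabla_u H = 0$ locally determines
$\hat u$ as an analytic function of $(t, \hat x, \hat\lambda)$. Thus,
$(\hat x, \hat\lambda)$ solves an analytic differential equation, and the extremal
and $A, B$ are analytic on $[-1,1]$. Analytic functions are approximated by
polynomials at a geometric rate in $C^1$, so \eqref{eq:inverse} gives
$\varepsilon_N \le C e^{-cN}$. Lemma~\ref{lem:reduce} and Theorem~\ref{thm:control}
give $\beta_N \ge c N^{-\kappa}$. Now apply Theorem~\ref{thm:abstract} and
\eqref{eq:inverse}.
\end{proof}

\subsection{Problems with Finite Smoothness}

For two classes of systems, the exponent $\kappa$ is explicit and analyticity is
unnecessary. The second class contains the normal form considered in
\cite{kang2010}.

\begin{theorem}
\label{thm:finite}
Let the extremal be coercive, and assume one of the following.
\begin{enumerate}
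\item[a)] $(A,B)$ is controllable and no constant $\nu \ne 0$ satisfies
$B^T \nu \equiv 0$. Set $\kappa = 0$.
\item[b)] $q = 1$, $f_i = x_{i+1}$ for $i < d$, and $\partial_u f_d \ne 0$ along the
extremal. Set $\kappa = 2d - 2$.
\end{enumerate}
Then $\beta_N \ge c N^{-\kappa}$ for large $N$. If $\hat x, \hat\lambda \in H^{s+1}$
for an integer $s > 4\kappa + 1$, the conclusions of Theorem~\ref{thm:abstract} hold,
and the errors in \eqref{eq:errors} are $O(N^{\kappa - s})$ and $O(N^{2\kappa - s})$,
respectively.
\end{theorem}
\begin{proof}
a) We have $S^* \osc \nu - \osc \nu = S^* K^* A^T \osc \nu$. If $A$ is a polynomial,
\eqref{eq:norms}, \eqref{eq:Kstar}, and \eqref{eq:mult} give
$\norm{K^* A^T \osc \nu}_M = O(1/N)$. By density, this norm tends to zero for
continuous $A$. Moreover, $\scp{g}{\osc \nu} \to 0$ for continuous $g$, since
$\osc \perp \PP_{N-1}$. Finally, $\omega_j \osc_j^2 = 1/(N+1)$, and the nodes have
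the arcsine limit distribution. Together with \eqref{eq:smooth}, this shows
\begin{equation*}
  \norm{B^T S^* (\vec 1 a + \osc \nu)}_M^2 \longrightarrow
  \int_{-1}^1 |B^T p_a|^2 \dif t
  + \int_{-1}^1 \frac{|B^T \nu|^2}{\pi \sqrt{1-t^2}} \dif t .
\end{equation*}
The limit is a positive definite form on $\R^{2d}$. Hence, $\sigma_N \ge c$, and
Lemma~\ref{lem:reduce} applies.

b) To solve $\cC(\vec y, \vec v) = (\vec g, e)$, choose $b$ with $\Psi b = e$ and
$|b| \le C|e|$. Define the components of $\vec y$ by $\vec y^1 = 0$ and
$\vec y^{i+1} = D \vec y^i + \vec g^i$. Then add $(h, h', \dots, h^{(d-1)})$, where the
Hermite interpolant $h \in \PP_{2d-1}$ is chosen to achieve $\vec y_0 = 0$ and
$\vec y_N = b$. The last component of the dynamics determines $\vec v$ at each node.
By \eqref{eq:inverse}, this right inverse has norm at most $C N^{2d-2}$.

LGL interpolation has error $O(N^{-s})$ in $H^1$ for functions in $H^{s+1}$, and in
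$L^2$ for functions in $H^s$ \cite[Section~5.4]{canuto2006}. Hence,
$\varepsilon_N \le C N^{-s}$, and Theorem~\ref{thm:abstract} applies.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{Controllable Problems}

\begin{example}
Exponential convergence was observed numerically in \cite{gong2006} and
\cite[Example~2]{kang2010} for the problem
\begin{equation*}
  \text{minimize}\quad 4 x_1(2) + x_2(2) + 4 \int_0^2 u^2 \dif t, \qquad
  x_1' = x_2^3, \quad x_2' = u, \quad x(0) = (0,1)^T .
\end{equation*}
Its extremal has $\hat x_2 = 4/(2+t)^2$ and $\hat\lambda_1 = 4$. The second variation
$\int (24 \hat x_2 y_2^2 + 8 v^2)$ is coercive. If $B^T p = p_2$ vanishes, then
$0 = p_2' = -3 \hat x_2^2 p_1$, so the linearization is controllable. After a shift
of time, Theorem~\ref{thm:main} proves the observed rate and extends it to the
costates.
\end{example}

\begin{example}
\label{ex:resonance}
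The system $y_1' = t^2 y_2$, $y_2' = v$, $y_3' = (t^3 - \theta t) v$ is controllable
exactly when $\theta \ne 0$. Proceeding as in Example~\ref{ex:double},
\begin{equation*}
  B^T S^* \osc \nu
  = \Bigl[ \nu_2 + \frac{\nu_1}{N-2} \Bigl( t^3 - \frac{N+1}{2N-1}\, t \Bigr)
  + \nu_3 (t^3 - \theta t) \Bigr] \osc .
\end{equation*}
Thus, $\sigma_N = 0$ for $\theta = (N+1)/(2N-1)$. A controllable system can therefore
be degenerate at any prescribed degree, and the restriction to large $N$ in
Theorem~\ref{thm:control} is necessary. Inserting $N = -1$ recovers the critical
value $\theta = 0$ of the continuous problem.
\end{example}

\subsection{Uncontrollable Problems}

Controllability cannot be dropped from Theorem~\ref{thm:main}. The possibility of
infeasibility is known, cf.\ \cite{gong2006,gong2008}. For instance, let
$f = Ax + Bu$ with a constant uncontrollable pair. There is a complex vector
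$w \ne 0$ with $w^T A = \zeta w^T$ and $w^T B = 0$. The polynomial $y = w^T \vec x$
must satisfy $y' = \zeta y$, which is impossible for every $N$ if
$\zeta\, w^T x_0 \ne 0$. The next example shows that feasibility and convergence of
the states do not rescue the costates. It is an exactly solvable instance of the
behavior reported in \cite{garg2010}.

\begin{example}
\label{ex:diverge}
Minimize $x(1)$ subject to $x' = e^t + u^2$, $x(-1) = 0$. The extremal $\hat u = 0$,
$\hat\lambda = 1$ is coercive, but $B = 0$. By \eqref{eq:K} and \eqref{eq:split}, the
LGL method minimizes $\norm{\vec u}_M^2$ subject to
\begin{equation*}
  \sum_j \omega_j P_N(\tau_j) \vec u_j^2 = -\delta_N, \qquad
  \delta_N = \scp{P_N}{e^t}.
\end{equation*}
The number $\delta_N$ is exponentially small. It is positive, being a positive
multiple of an $N$th divided difference of $e^t$. Let $b_N = -\min_j P_N(\tau_j)$.
From $\scp{\vec 1}{P_N} = 0$, we get $b_N \ge \omega_N/2$. The minimum is
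$\norm{\vec u}_M^2 = \delta_N / b_N$, attained by controls supported where
$P_N = -b_N$. Hence, the optimal states and controls converge exponentially.

However, every feasible control has $\vec u_j \ne 0$ for some $j$, and stationarity
with respect to $\vec u_j$ reads $\vec\lambda_j \vec u_j = 0$. Consequently,
\begin{equation*}
  \norm{\vec\lambda - \hat\lambda}_\infty \ge 1
\end{equation*}
for every $N$ and every stationary point. At the minimizers,
$\vec\lambda = 1 + P_N / b_N$.
\end{example}

\section{Summary and Discussion}
\label{sec:summary}

The original Legendre pseudospectral method converges exponentially near coercive
extremals of analytic problems with controllable linearization. This includes the
costates, although the discrete adjoint equation does not determine them. The SBP
projection isolates the reason: the $d$ undetermined components are the multipliers
of the constraint $\osc^* \vec f = 0$, and stationarity with respect to the control
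fixes them.

\subsection{Scope of the Results}

The theory is compatible with both the practical success of the method and its
reported failures. A problem with one state, $L = 0$, and nonvanishing costate always
has $B = 0$ by \eqref{eq:PMP}, so test problems of this kind are never controllable.
In controllable problems, the bound \eqref{eq:errors} for the costate contains one
more factor $\beta_N^{-1}$ than that for the state. This leaves room for visible
oscillations at moderate $N$.

The results are local and concern a fixed time interval without active inequality
constraints. The proof of Theorem~\ref{thm:control} gives no a priori bound on
$\kappa$. Whether controllability alone suffices for $C^\infty$ data outside the
classes of Theorem~\ref{thm:finite} is left open.

\appendix
\section{Proof of Theorem~\ref{thm:control}}
\label{sec:proof}

Two classical results will be used.
\begin{quote}
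\emph{Analytic Fredholm theorem} \cite{steinberg1968}. Let $\cE_m - \I$ be compact
operators on a Banach space, holomorphic in $m$ on a connected open set. If $\cE_m$
is invertible at one point, it is invertible outside a discrete set.

\emph{Carlson's theorem} \cite[Section~5.8]{titchmarsh1939}. A function that is
holomorphic and bounded by $C e^{-c|m|}$ on a closed half-plane vanishes identically.
\end{quote}

\subsection{An Analytic Family of Operators}

Let $E_\rho$ be the closed region bounded by the ellipse with foci $\pm 1$ whose
semiaxes sum to $\rho$. Fix $\rho > 1$ and a slightly larger confocal ellipse
$\Gamma$ such that $A, B$ are holomorphic on and inside $\Gamma$. Let $\ell^1_\rho$
be the space of complex sequences $g = \sum_{k \ge 0} g_k e_k$ with norm
$\sum_k \rho^k |g_k|$, and let $\ell^1$ be the unweighted space. For any operator $Z$
whose spectrum does not meet $\Gamma$, set
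\begin{equation*}
  A^T[Z] = \frac{1}{2\pi i} \oint_\Gamma A(\zeta)^T \otimes (\zeta - Z)^{-1} \dif\zeta ,
\end{equation*}
and define $B^T[Z]$ likewise. If $Z$ is multiplication by $t$, on the grid or on
$C^0[-1,1]$, these operators are multiplication by $A^T$ and $B^T$ by Cauchy's
formula.

For a complex parameter $m$, define tridiagonal matrices by
\begin{equation}
\label{eq:family}
\begin{gathered}
  Z_m e_0 = e_1, \qquad
  Z_m e_k = \frac{(m+k) e_{k-1} + (m+k+1) e_{k+1}}{2m+2k+1} \quad (k \ge 1), \\
  G_m e_0 = -\frac{e_1}{m+1}, \qquad G_m e_1 = -\frac{e_2}{2m+3}, \qquad
  G_m e_k = \frac{e_{k-1} - e_{k+1}}{2m+2k+1} \quad (k \ge 2).
\end{gathered}
\end{equation}
Apart from its first column, $Z_m$ is the Legendre recurrence with shifted index,
familiar from the theory of associated orthogonal polynomials. Three values of $m$
are of interest.
\begin{itemize}
\item For $m = -N-1$ and $e_k = P_{N-k}$, the formulas with $k < N$ are
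\eqref{eq:mult} and \eqref{eq:Kstar}. They describe multiplication by $t$ on the grid
and $K^*$.
\item For $m = 0$ and $e_k = P_k$, the space $\ell^1_\rho$ embeds continuously and
injectively in $C^1[-1,1]$. Here, $Z_0$ is multiplication by $t$, and
$(G_0 g)' = -g$.
\item For $m = \infty$, we have $G_\infty = 0$, $Z_\infty e_0 = e_1$, and
$Z_\infty e_k = (e_{k-1} + e_{k+1})/2$. This is multiplication by $t$ in the Chebyshev
basis. In that basis, $\ell^1$ and $\ell^1_\rho$ are Banach algebras containing
$1/(\zeta - t)$ for $\zeta \notin E_\rho$. Hence, the spectrum of $Z_\infty$ on either
space lies in $E_\rho$.
\end{itemize}

Call a pair $(Z,G)$ of tridiagonal matrices \emph{admissible} if all entries of
$Z - Z_\infty$ and $G$ have modulus at most $1/n_0$. These two matrices then have
norm at most $3\rho/n_0$ on both sequence spaces. By Neumann series, we can fix the
integer $n_0 \ge 2$ so large that $(\zeta - Z)^{-1}$, $\zeta \in \Gamma$, and
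$(\I - G A^T[Z])^{-1}$ exist and are uniformly bounded on both spaces for all
admissible pairs. For such pairs, define the uniformly bounded maps
\begin{equation*}
  \cO(Z,G) \nu = B^T[Z] \bigl( \I - G A^T[Z] \bigr)^{-1} e_0 \nu, \qquad \nu \in \CC^d .
\end{equation*}

The nonzero entries of $Z_m - Z_\infty$ are $\pm 1/(4m + 4k + 2)$. Thus, $(Z_m, G_m)$
is admissible for $\Re m \ge n_0$. Let $(Z_m^n, G_m^n)$ have the columns
\eqref{eq:family} for $k < n$ and the columns of $(Z_\infty, 0)$ for $k \ge n$. For
$n \ge n_0$, this truncated pair is admissible and holomorphic on $|m| \ge 2n$,
including $m = \infty$.

By controllability, the functions $B^T p$ with $p' = -A^T p$ form a complex space of
dimension $d$. We can therefore select $d$ scalar Legendre coefficients of the
components of $B^T p$ whose vanishing implies $p = 0$. Let
$\Pi\colon (\ell^1)^q \to \CC^d$ extract the coordinates with the same indices from a
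sequence, and put
\begin{equation*}
  \Delta(m) = \det \Pi \cO(Z_m, G_m) \quad (\Re m \ge n_0), \qquad
  \Delta_n(m) = \det \Pi \cO(Z_m^n, G_m^n) \quad (|m| \ge 2n).
\end{equation*}
These functions are holomorphic and uniformly bounded.

\subsection{The Determinant Is Not Identically Zero}

\begin{lemma}
\label{lem:nonzero}
$\Delta \not\equiv 0$.
\end{lemma}
\begin{proof}
We work on $\ell^1_\rho$. For $\Re m > -1/2$, the operators $Z_m - Z_\infty$ and
$G_m$ are holomorphic in $m$. They are compact, because their entries tend to zero.

Let $m \ge 0$ be real. By the Fredholm alternative, a spectral value
$\zeta \notin E_\rho$ of $Z_m$ would be an eigenvalue. The entries of $Z_m$ are
nonnegative and its columns sum to one, so $|\zeta| \le 1$. Moreover, $Z_m$ is
symmetric for the scalar product with weights $1/(m+1)$ for $k = 0$ and
$1/(2m+2k+1)$ for $k \ge 1$, so $\zeta$ is real. This contradicts
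$[-1,1] \subset E_\rho$. Hence, the open set of those $m$ with $\Re m > -1/2$ for
which the spectrum of $Z_m$ misses $\Gamma$ has a connected component $\Omega$
containing $[0,\infty)$.

For $m \in \Omega$ and $p = \sum_k e_k p_k \in (\ell^1_\rho)^d$, define
\begin{equation*}
  \cE_m p = p - G_m A^T[Z_m] p + e_0 \bigl( \Pi B^T[Z_m] p - p_0 \bigr).
\end{equation*}
Then $\cE_m - \I$ is compact and holomorphic. Elements of the range of $G_m$ have no
$e_0$ component. Thus, $\cE_m p = 0$ is equivalent to
\begin{equation}
\label{eq:kernel}
  p = e_0 p_0 + G_m A^T[Z_m] p, \qquad \Pi B^T[Z_m] p = 0 .
\end{equation}
For $m = 0$, interpret $p$ as a Legendre series. Then $(\zeta - Z_0)^{-1}$ is
multiplication by $1/(\zeta - t)$, so $A^T[Z_0]$ and $B^T[Z_0]$ are multiplication by
$A^T$ and $B^T$. Hence, \eqref{eq:kernel} implies $p' = -A^T p$ and $\Pi B^T p = 0$,
and $p = 0$ by the choice of $\Pi$.

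Consequently, $\cE_0$ is injective and therefore invertible. By the analytic Fredholm
theorem, $\cE_m$ is invertible for some real $m \ge n_0$. If
$\Pi \cO(Z_m, G_m) \nu = 0$ for this $m$, then
$p = (\I - G_m A^T[Z_m])^{-1} e_0 \nu$ satisfies \eqref{eq:kernel} with $p_0 = \nu$.
Thus, $\nu = 0$, which means $\Delta(m) \ne 0$.
\end{proof}

\subsection{Comparing Operators with the Same Leading Columns}

\begin{lemma}
\label{lem:compare}
Let $(Z,G)$ be admissible. Let $\tilde Z, \tilde G$ be bounded operators on a complex
Banach space $X$ such that $\tilde G$, $(\zeta - \tilde Z)^{-1}$ for
$\zeta \in \Gamma$, and $(\I - \tilde G A^T[\tilde Z])^{-1}$ have norm at most $C_0$.
For every bounded linear $\iota\colon \ell^1_\rho \to X$,
\begin{equation*}
  \bigl\| B^T[\tilde Z] \bigl( \I - \tilde G A^T[\tilde Z] \bigr)^{-1} \iota e_0 \nu
  - \iota \cO(Z,G) \nu \bigr\|
  \le C \bigl( \norm{\tilde Z \iota - \iota Z} + \norm{\tilde G \iota - \iota G} \bigr) |\nu| ,
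\end{equation*}
where $C$ depends only on $C_0$ and the quantities fixed above.
\end{lemma}
\begin{proof}
For operators $U, W$ on the sequence space and $\tilde U, \tilde W$ on $X$,
\begin{align*}
  \tilde U \tilde W \iota - \iota U W
  &= \tilde U (\tilde W \iota - \iota W) + (\tilde U \iota - \iota U) W, \\
  \tilde U^{-1} \iota - \iota U^{-1}
  &= -\tilde U^{-1} (\tilde U \iota - \iota U) U^{-1}.
\end{align*}
Apply the second identity to $\zeta - Z$ and integrate over $\Gamma$ to obtain the
corresponding bounds for $A^T[Z]$ and $B^T[Z]$. Then apply the first identity to
$G A^T[Z]$, the second to $\I - G A^T[Z]$, and the first to the product defining
$\cO$.
\end{proof}

An operator on $\ell^1_\rho$ with uniformly bounded columns that vanishes on
$e_0, \dots, e_{n-1}$ has norm at most $C \rho^{-n}$. Taking $X = \ell^1$ and the
inclusion as $\iota$, Lemma~\ref{lem:compare} therefore gives, for $n \ge n_0$,
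\begin{equation}
\label{eq:close}
\begin{aligned}
  |\Delta_{n+1}(m) - \Delta_n(m)| &\le C \rho^{-n} && \text{for } |m| \ge 2n+2, \\
  |\Delta(m) - \Delta_n(m)| &\le C \rho^{-n} && \text{for } |m| \ge 2n,\ \Re m \ge n_0 .
\end{aligned}
\end{equation}

\subsection{Passing to Negative Parameters}

The functions $\Delta_n$ link the right half-plane to the negative real axis through
their expansions at infinity. The following argument is of the type used for Watson's
uniqueness theorem on asymptotic series.

\begin{lemma}
\label{lem:lower}
There is an integer $\kappa \ge 0$ such that $|\Delta_n(-N-1)| \ge c N^{-\kappa}$ for
$n = \lfloor N/4 \rfloor$ and all large $N$.
\end{lemma}
\begin{proof}
Put $h_{n_0} = \Delta_{n_0}$ and $h_i = \Delta_i - \Delta_{i-1}$ for $i > n_0$. By
\eqref{eq:close} and Cauchy's estimates on $|m| = 2i$,
\begin{equation*}
  h_i(m) = \sum_{j \ge 0} h_{ij} m^{-j}, \qquad |h_{ij}| \le C \rho^{-i} (2i)^j .
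\end{equation*}
In particular, the sums $a_j = \sum_{i \ge n_0} h_{ij}$ converge. Let $n \ge n_0$ and
$|m| \ge 4n$, and let $l$ be an integer with $0 \le l \le \frac n2 \log \rho$. Then
\begin{equation*}
  \Delta_n(m) - \sum_{j < l} a_j m^{-j}
  = \sum_{i \le n} \sum_{j \ge l} h_{ij} m^{-j} - \sum_{i > n} \sum_{j < l} h_{ij} m^{-j} .
\end{equation*}
In the first double sum, $2i/|m| \le 1/2$. In the second one,
\begin{equation*}
  (2i/|m|)^j \le 2^{-j} (i/n)^l \le 2^{-j} e^{l(i-n)/n} \le 2^{-j} \rho^{(i-n)/2}.
\end{equation*}
Summing the geometric series yields, with $C$ independent of $n$, $l$, and $m$,
\begin{equation}
\label{eq:expansion}
  \Bigl| \Delta_n(m) - \sum_{j < l} a_j m^{-j} \Bigr|
  \le C \sum_{i = n_0}^n \rho^{-i} \Bigl( \frac{2i}{|m|} \Bigr)^{l} + C \rho^{-n}.
\end{equation}

Suppose that all $a_j$ vanish. For large $|m|$, choose $n = \lfloor |m|/4 \rfloor$ and
$l = \lfloor \frac n2 \log \rho \rfloor$. The right-hand side of \eqref{eq:expansion} is
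at most $C 2^{-l} + C \rho^{-n}$. By \eqref{eq:close} and the boundedness of $\Delta$,
we obtain $|\Delta(m)| \le C e^{-c|m|}$ for $\Re m \ge n_0$. Carlson's theorem then
contradicts Lemma~\ref{lem:nonzero}.

Hence, there is a first index $\kappa$ with $a_\kappa \ne 0$. Choosing $l = \kappa + 1$,
$m = -N-1$, and $n = \lfloor N/4 \rfloor$ in \eqref{eq:expansion} gives
$\Delta_n(-N-1) = a_\kappa (-N-1)^{-\kappa} + O(N^{-\kappa-1})$.
\end{proof}

\subsection{Returning to the Grid}

\begin{proof}[Proof of Theorem~\ref{thm:control}]
Let $N$ be large, $m = -N-1$, $n = \lfloor N/4 \rfloor$, and $|a|^2 + |\nu|^2 = 1$. Set
$g = \cO(Z_m^n, G_m^n) \nu$. The matrix $\Pi \cO(Z_m^n, G_m^n)$ is uniformly bounded,
so Lemma~\ref{lem:lower} and Cramer's rule give $|\Pi g| \ge c N^{-\kappa} |\nu|$.

Apply Lemma~\ref{lem:compare} to the space $X$ of complex grid functions with the norm
$\norm{\cdot}_M$, where $\tilde Z$ is multiplication by $t$ and $\tilde G = K^*$. Its
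hypotheses hold uniformly in $N$ by \eqref{eq:K} and Lemma~\ref{lem:S}, and because
$\Gamma$ has positive distance from $[-1,1]$. Define $\iota e_k = P_{N-k}$ for
$k \le n$ and $\iota e_k = 0$ for $k > n$. By Lemma~\ref{lem:adjoint}, the operators
$\tilde Z \iota - \iota Z_m^n$ and $\tilde G \iota - \iota G_m^n$ vanish on $e_k$ for
$k < n$. Their other columns are uniformly bounded. Hence,
$\vec w = \sqrt{N/2}\, \iota g$ satisfies
\begin{equation*}
  \norm{B^T S^* \osc \nu - \vec w}_M \le C \sqrt N \rho^{-n}.
\end{equation*}
Once $n$ exceeds the indices used by $\Pi$, \eqref{eq:norms} gives
\begin{equation*}
  \norm{\vec w}_M^2 \ge \frac12 \sum_{k \le n} |g_k|^2 \ge \frac12 |\Pi g|^2
  \ge c N^{-2\kappa} |\nu|^2 .
\end{equation*}

By analyticity, there is a polynomial $h$ of degree at most $N/2$ that approximates
$B^T p_a$ uniformly within $C e^{-cN} |a|$. Then \eqref{eq:smooth} and controllability
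yield
\begin{equation*}
  \norm{B^T S^* \vec 1 a - h}_M \le C e^{-cN}, \qquad
  \norm{h}_M = \norm{h}_{L^2} \ge c |a| .
\end{equation*}
Since $\vec w$ contains only Legendre polynomials of degree at least $3N/4$, it is
orthogonal to $h$. Therefore,
\begin{equation*}
  \norm{B^T S^* (\vec 1 a + \osc \nu)}_M
  \ge \bigl( \norm{h}_M^2 + \norm{\vec w}_M^2 \bigr)^{1/2} - C e^{-cN}
  \ge c N^{-\kappa}
\end{equation*}
for all large $N$.
\end{proof}

\end{document}
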